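\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation and conventions}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{conventions}{Conventions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Ob}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

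\title[Flag varieties and the soul theorem]{Witt Rings of Flag Varieties and the Converse to the Soul Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 19L64 (primary); 53C35, 17B67 (secondary)}

\begin{document}

\begin{abstract}
We determine which vector bundles occur as normal bundles of souls isometric to a given irreducible symmetric space of higher rank or, outside a short list, to a given complex flag variety with its normal metric. They are exactly the homogeneous bundles. So the converse to the soul theorem fails, even stably, for simply connected irreducible souls with prescribed metric.

Over a flag variety, the complete stable obstruction lies in a quotient of the Witt group $W^0$. We evaluate this quotient in types A, B and C and for all full flag varieties. The proof lets a twisted current algebra act on the normal bundle.
\end{abstract}

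\maketitle
\tableofcontents

\section*{Introduction}

One geometric reason for computing the real K-theory of a homogeneous space is the soul theorem of Cheeger and Gromoll \cite{CG}. It says that a complete open manifold of non-negative sectional curvature contains a compact totally geodesic submanifold, its \emph{soul}, and is diffeomorphic to the normal bundle of this submanifold. The converse problem is to say which bundles arise.

Let $X$ be a closed Riemannian manifold of non-negative curvature. We call a real vector bundle $E\to X$ a \emph{soul bundle} if it is the pullback of the normal bundle under an isometry of $X$ onto a soul. We call $E$ a \emph{stable soul bundle} if $E\oplus\R^k$ is a soul bundle for some $k$.

Let $G$ be a compact simply connected Lie group with a bi-invariant metric, let $H$ be a closed subgroup, and give $X=G/H$ the induced \emph{normal} metric. Every homogeneous bundle $G\times_HV$ is a soul bundle: the quotient metric has non-negative curvature by O'Neill's formula, and the zero section is a soul. We shall see that for a large class of spaces there are no other soul bundles.

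Call $X$ \emph{admissible} if $G$ has an isometric involutive automorphism $\sigma$ that fixes $H$ pointwise, fixes no simple factor of $G$ pointwise, and is such that every irreducible factor of the symmetric space $G/G^\sigma$ has rank at least two. Simply connected compact symmetric spaces without factors of rank one are admissible. So is every complex flag variety of a simple group $G$, with the possible exception of the following (Proposition \ref{prop:admissible}):
\medskip
\begin{center}
\begin{tabular}{cl}
\hline
(a) & $\C P^n$ and $SU(3)/T$\\
(b) & the three flag varieties of $F_4$ for which $H$ contains both long simple roots\\
(c) & $SO(2n+1)/U(n)$ and $Sp(n)/Sp(1)\times U(n-1)$ for $n\geq3$,\\
 & and $Sp(3)/Sp(1)\times U(1)\times U(1)$\\
\hline
\end{tabular}
\end{center}
\medskip

We first recall what is known. Most work concerns the question whether the manifold $E$, or $E\times\R^k$ for some $k$, carries any complete metric of non-negative curvature. The second version is the \emph{stable converse soul question} of \cite{GZ}. \"Ozaydin and Walschap \cite{OW} and Belegradek and Kapovitch \cite{BK} found obstructions, all of which need an infinite fundamental group. Grove and Ziller \cite{GroveZiller} constructed such metrics on all bundles over $S^4$. The stable question was answered positively for spheres by Rigas \cite{Rigas}, for all compact symmetric spaces of rank one by Gonz\'alez-\'Alvaro \cite{Gonzalez}, and for further homogeneous spaces by Gonz\'alez-\'Alvaro and Zibrowius \cite{GZ} and by Hemmert and Zibrowius \cite{HZ}.

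These stable results amount to the vanishing of the group
\[
\Ob(X):=\operatorname{coker}\bigl(\alpha_O\colon RO(H)\to KO^0(X)\bigr),\qquad \alpha_O(V)=[G\times_HV].
\]
The relevant facts about this group are:
\begin{itemize}
\item The class of $E$ vanishes in $\Ob(X)$ if and only if some $E\oplus\R^k$ is homogeneous \cite{Gonzalez}. The reason is that every representation of $H$ is a summand of a restricted representation of $G$.
\item For a flag variety, $\Ob(X)$ is a quotient of the Witt group $W^0(X)$, the cokernel of the realification $K^0(X)\to KO^0(X)$.
\item The Witt rings computed by Zibrowius \cite{Zibrowius} and Hemmert \cite{Hemmert} show that $\Ob(X)$ is often large.
\end{itemize}
A non-zero class in $\Ob(X)$ has so far meant only that one construction of metrics does not apply. Our results show that it is an obstruction.

\begin{maintheorem}\label{thm:A}
Let $X=G/H$ be admissible. A real vector bundle over $X$ is a soul bundle if and only if it is homogeneous.
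\end{maintheorem}

No symmetry and no upper curvature bound is assumed for the ambient manifold. We know of no earlier obstruction of this kind for a simply connected irreducible soul. As one consequence, a soul that is a simply connected Lie group with a bi-invariant metric always has trivial normal bundle (Corollary \ref{cor:consequences}). In the stable range we can also allow factors of rank one.

\begin{maintheorem}\label{thm:B}
Let $X=G/H$ be a simply connected compact symmetric space, or a flag variety of a simple group that is not listed under \textup{(c)}. A real vector bundle over $X$ is a stable soul bundle if and only if its class in $\Ob(X)$ vanishes.
\end{maintheorem}

Theorem \ref{thm:ranks} gives $\Ob(X)$ explicitly. For example, let $X=SU(n)/S(U(n_1)\times\dots\times U(n_l))$. Then some bundle over $X$ fails to be a stable soul bundle precisely when at least eight of the $n_i$ are odd, or when at least four are odd and $n\equiv2\pmod4$. Over $E_8/T$, the stable soul bundles form a subgroup of index $2^{71}$ in $KO^0$.

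For Lagrangian Grassmannians we obtain a statement about the total space in which the soul is not prescribed.

\begin{maintheorem}\label{thm:C}
Let $E$ be a real vector bundle over $Sp(n)/U(n)$, where $n\geq2$. The following are equivalent:
\begin{enumerate}
\item Some $E\times\R^k$ carries a complete metric of non-negative curvature whose soul is homogeneous or K\"ahler.
\item Some $E\oplus\R^k$ admits a complex structure.
\end{enumerate}
Bundles violating these conditions exist if and only if $n\geq7$.
\end{maintheorem}

We do not decide the stable converse soul question itself, in which the metric on the soul is arbitrary. Theorem \ref{thm:C} shows that a positive answer for flag varieties would require inhomogeneous souls.

The paper is organised as follows. In section \ref{sec:souls} we recall that the normal connection of a soul is flat along planes of zero curvature. Section \ref{sec:current} introduces the current algebra of a symmetric space, which is generated by the tangent space subject only to the relations given by these planes. In section \ref{sec:rigidity} we let this algebra act on a bundle, show that it acts through a finite-dimensional quotient, and deduce Theorem \ref{thm:A}. Section \ref{sec:computation} contains the K-theoretic computations and the proofs of Theorems \ref{thm:B} and \ref{thm:C}. The presentation of the current algebra is proved last, in section \ref{sec:relations}.

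\begin{conventions}
Curvature of a metric means sectional curvature. Manifolds, bundles and connections are smooth. We write $\Z_2=\Z/2$. A simply connected compact symmetric space is written $G/H$, with $G$ the universal cover of the identity component of its isometry group. A flag variety is a quotient $G/H$ by the centraliser $H\neq G$ of a torus.
\end{conventions}

\section{Souls and connections}\label{sec:souls}

This section contains the one fact about souls that we need, and an elementary lemma on products.

\subsection{The normal curvature of a soul}

The following lemma is known; see \cite{SW} and \cite{OW}, where it is applied to flat souls. We include the short proof.

\begin{lemma}\label{lem:soul}
Let $S$ be a soul, and let $x,y\in T_pS$ span a plane of zero curvature. Then the curvature of the normal connection vanishes on $x\wedge y$.
\end{lemma}

\begin{proof}
Let $R$ be the ambient curvature tensor and put $k(a,b)=R(a,b,b,a)\geq0$. Since $S$ is totally geodesic, $k(x,y)=0$, all components of $R$ with exactly one normal argument vanish, and the normal curvature is the restriction of $R(x,y,\cdot,\cdot)$ to normal vectors.

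Let $v,w$ be normal vectors. By \cite[Theorem 3.1]{CG}, $k$ vanishes on every pair consisting of a tangent and a normal vector. As $k(\cdot,v)$ is positive semidefinite, this gives $R(x,v,v,\cdot)=0$, and so $R(x,v,w,\cdot)=-R(x,w,v,\cdot)$. The Bianchi identity now yields $R(w,v,x,\cdot)=-2R(x,w,v,\cdot)$. Hence $2R(x,w,y,v)=R(x,y,w,v)$, and
\begin{align*}
0\leq k(x+sv,y+sw)&=2s^2\bigl(R(x,y,w,v)+R(x,w,y,v)\bigr)+O(s^3)\\
&=3s^2R(x,y,w,v)+O(s^3).
\end{align*}
The same holds with $-v$ in place of $v$, so $R(x,y,w,v)=0$.
\end{proof}

\subsection{Connections over products}

\begin{lemma}\label{lem:product}
Let $L$ be a compact Lie group, and let $P$ be a principal $L$-bundle with connection over a product $X_0\times\dots\times X_m$ of connected manifolds. Suppose that the curvature vanishes on all pairs of vectors tangent to different factors. Then there are pairwise commuting closed subgroups $L_i\subset L$ and principal $L_i$-bundles $P_i\to X_i$ such that
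\[
P\cong(P_0\times\dots\times P_m)\times_{L_0\times\dots\times L_m}L.
\]
The restriction of the connection to a slice $X_i$ reduces to $P_i$. If $X_i$ is simply connected, then $L_i$ is connected.
\end{lemma}

\begin{proof}
Fix $p\in P$ and identify $X_i$ with the slice through the image of $p$. Let $L_i$ be the closure of the holonomy group of $P|X_i$ at $p$. Let $P_i$ consist of the points $T(\gamma_i)p\cdot l_i$, where $T$ denotes parallel transport, $\gamma_i$ is a path in $X_i$ starting at the base point, and $l_i\in L_i$.

For any such paths, the pullback of the connection along $\gamma_0\times\dots\times\gamma_m$ to the cube $[0,1]^{m+1}$ is flat. So the result $T(\gamma_0,\dots,\gamma_m)p$ of transporting along the paths one coordinate at a time does not depend on the order. Taking loops shows that the $L_i$ commute. Consider the map
\[
P_0\times\dots\times P_m\to P,\qquad \bigl(T(\gamma_i)p\cdot l_i\bigr)_i\mapsto T(\gamma_0,\dots,\gamma_m)p\cdot l_0\cdots l_m.
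\]
To see that it does not depend on the representative $(\gamma_i,l_i)$ of the $i$th entry, transport along $\gamma_i$ first. The map is smooth and equivariant, so it induces the required isomorphism.
\end{proof}

\section{Current algebras of symmetric spaces}\label{sec:current}

\begin{notation}
Let $G$ be compact and simply connected, and let $\sigma$ be an involutive automorphism fixing no simple factor pointwise. Put $K=G^\sigma$, and let $\g=\fk\oplus\p$ be the eigenspace decomposition. Then $[\p,\p]=\fk$ and $[\p,\fk]=\p$. Put $\g_j=\p$ for odd $j$ and $\g_j=\fk$ for even $j$. The \emph{current algebra} of $G/K$ is the graded real Lie algebra
\[
\n:=\bigoplus_{j\geq1}t^j\g_j=t\p\oplus t^2\fk\oplus t^3\p\oplus\cdots\ \subset\ \R[t]\otimes\g.
\]
It is generated by $t\p$, and it is a Lie algebra over $\R[t^2]$. The group $K$ acts on it, and evaluation at $t=1$ is a $K$-equivariant homomorphism $\ev\colon\n\to\g$.
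\end{notation}

The reason for considering $\n$ is the following universal property. Its proof is postponed to section \ref{sec:relations}.

\begin{proposition}\label{prop:presentation}
Suppose that every irreducible factor of $G/K$ has rank at least two. Let $\mathcal A$ be a real Lie algebra, and let $D\colon\p\to\mathcal A$ be a linear map with $[Dx,Dy]=0$ whenever $[x,y]=0$. Then there is a unique homomorphism $\theta\colon\n\to\mathcal A$ with $\theta(tx)=Dx$ for all $x\in\p$.
\end{proposition}

Each even polynomial $f\in\R[t^2]$ defines an ideal $f\n\subset\n$. We need three facts about these ideals.

\begin{lemma}\label{lem:ideals}
Put $\fr=(t^2-1)\n$.
\begin{enumerate}
\item Every ideal $I$ of finite codimension in the Lie algebra $\fr$ contains $f\n$ for some monic even polynomial $f$ with $f(1)=0$.
\item For every such $f$, the Lie algebra $f\n$ is finitely generated.
\item For every such $f$, there is a $K$-equivariant linear map $s\colon\g\to\n$ with $\ev\circ s=\mathrm{id}$ that induces a homomorphism $\g\to\n/f\n$.
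\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J=\{b\in\fr\mid[b,\fr]\subset I\}$. It contains $I$, and it is an $\R[t^2]$-submodule because $[t^2b,c]=[b,t^2c]$. So $\fr/J$ is a finite-dimensional $\R[t^2]$-module, and it is killed by a monic even polynomial $f_0$. Hence
\[
I\supset[f_0\fr,\fr]=f_0\,(t^2-1)^2[\n,\n]\supset f_0\,(t^2-1)^2t^2\n.
\]

(2) Let $d=\deg f$, and let $\mathfrak b$ be the subalgebra generated by the spaces $ft^j\g_j$ with $1\leq j\leq d+1$. We show by induction that it contains $ft^j\g_j$ for all $j$. For $j\geq d+2$, it contains
\[
[ft\p,\ ft^{j-d-1}\g_{j-1}]=f\cdot(ft^{j-d})\,\g_j.
\]
The polynomial $ft^{j-d}$ is $t^j$ plus a combination of powers $t^i$ with $0<i<j$ and $i\equiv j\pmod 2$. So the claim for $j$ follows from the claim for smaller indices.

(3) Write $f=(t-1)^m(t+1)^mf_1$, where $m\geq1$ and $f_1$ is even with $f_1(\pm1)\neq0$. Choose a polynomial $\tau$ with
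\[
\tau\equiv1\bmod(t-1)^m,\qquad\tau\equiv-1\bmod(t+1)^m,\qquad\tau\equiv0\bmod f_1.
\]
The odd part of $\tau$ satisfies the same congruences, so we may take $\tau$ odd. Then $\tau(1)=1$ and $\tau^3-\tau=fq$ with $q$ odd. Put $s(x)=\tau x$ for $x\in\p$ and $s(z)=\tau^2z$ for $z\in\fk$. For $x,y\in\p$ and $z,z'\in\fk$ we have $[s(x),s(y)]=s([x,y])$ and
\[
[s(z),s(x)]-s([z,x])=fq\,[z,x],\qquad[s(z),s(z')]-s([z,z'])=fq\tau\,[z,z'].
\]
Both differences lie in $f\n$.
\end{proof}

\section{Connections that are flat along flats}\label{sec:rigidity}

We keep the notation of section \ref{sec:current}. Let $H\subset K$ be a closed subgroup, $L$ a compact Lie group, and $P\to G/H$ a principal $L$-bundle with a connection. We regard elements of $\g$ as left-invariant vector fields on $G$. Let $\tilde P\to G$ be the pullback of $P$, and let $R$ be the curvature of the pulled back connection.

\begin{assumptions}\leavevmode
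\begin{itemize}
\item[(A1)] Every irreducible factor of $G/K$ has rank at least two.
\item[(A2)] If $x,y\in\p$ and $[x,y]=0$, then $R(x,y)=0$ at every point of $G$.
\end{itemize}
\end{assumptions}

\begin{theorem}\label{thm:rigidity}
If \textup{(A1)} and \textup{(A2)} hold, then $P\cong G\times_HL$ for some homomorphism $\rho\colon H\to L$.
\end{theorem}

The proof occupies the next three subsections. Its aim is to construct an $H$-invariant flat connection on $\tilde P$.

\subsection{The action of the current algebra}

Fix a faithful representation of $L$. Let $\tilde E\to G$ be the associated vector bundle and $\nabla$ its connection. Let $\mathcal A$ be the space of operators
\[
\nabla_x+\Phi,\qquad x\in\g,\quad\Phi\in\Gamma(\ad\tilde P),
\]
on sections of $\tilde E$. We have
\[
[\nabla_x,\nabla_y]=\nabla_{[x,y]}+R(x,y),\qquad[\nabla_x,\Phi]=\nabla_x\Phi.
\]
So $\mathcal A$ is a Lie algebra, and $\pi(\nabla_x+\Phi)=x$ defines a homomorphism $\pi\colon\mathcal A\to\g$. Its kernel is $\Gamma(\ad\tilde P)$ with the pointwise bracket.

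Since $\tilde E$ and $\nabla$ are pulled back from $G/H$, the group $H$ acts on sections by $(h\psi)(g)=\psi(gh)$. It therefore acts on $\mathcal A$ by conjugation, and $h\nabla_xh^{-1}=\nabla_{\Ad(h)x}$.

By (A2), $[\nabla_x,\nabla_y]=0$ for commuting $x,y\in\p$. By (A1) and Proposition \ref{prop:presentation}, we obtain a homomorphism
\[
\theta\colon\n\to\mathcal A,\qquad\theta(tx)=\nabla_x\quad(x\in\p).
\]
It is $H$-equivariant and satisfies $\pi\circ\theta=\ev$, because both statements hold on generators.

\subsection{Reduction to a finite-dimensional quotient}

\begin{proposition}\label{prop:finite}
There is a monic even polynomial $f$ with $f(1)=0$ and $\theta(f\n)=0$.
\end{proposition}

\begin{proof}
Since $\ev(\fr)=0$, the map $\theta$ sends $\fr$ into $\Gamma(\ad\tilde P)$. Evaluating sections at the identity $e\in G$ gives a homomorphism from $\fr$ to a finite-dimensional Lie algebra. By Lemma \ref{lem:ideals}(1), its kernel contains $f\n$ for a suitable $f$. Thus all sections in $\theta(f\n)$ vanish at $e$. We show that they vanish everywhere.

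By Lemma \ref{lem:ideals}(2), the Lie algebra $f\n$ has finitely many generators $b_1,\dots,b_N$. Put $\Phi_i=\theta(b_i)$, and let $Z\subset G$ be the common zero set of these sections. Fix $x\in\p$. As $f\n$ is an ideal of $\n$, there are Lie polynomials $p_i$ with $[tx,b_i]=p_i(b_1,\dots,b_N)$. Applying $\theta$ gives
\[
\nabla_x\Phi_i=p_i(\Phi_1,\dots,\Phi_N),\qquad1\leq i\leq N.
\]
In a parallel frame along a curve $u\mapsto g\exp(ux)$, this is a finite system of ordinary differential equations whose right-hand side is polynomial and vanishes at the origin. By uniqueness of solutions, $g\in Z$ implies $g\exp(x)\in Z$. Now $e\in Z$, and $\exp(\p)$ generates $G$ because $\p$ generates $\g$. Hence $Z=G$.
\end{proof}

\subsection{The flat connection}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Take $f$ as in Proposition \ref{prop:finite} and $s$ as in Lemma \ref{lem:ideals}(3). Then $\theta\circ s\colon\g\to\mathcal A$ is an $H$-equivariant homomorphism and a section of $\pi$. Being a linear section, it has the form $x\mapsto\nabla_x+\omega(x)$ for a one-form $\omega$ on $G$ with values in $\ad\tilde P$. It therefore defines a principal connection on $\tilde P$. This connection is flat because $\theta\circ s$ is a homomorphism, and it is $H$-invariant.

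As $G$ is simply connected, there is a global horizontal section. We view it as a map $\psi\colon G\to P$ with $\psi(g)\in P_{gH}$. For $h\in H$, the section $g\mapsto\ps i(gh)$ is again horizontal. So $\psi(gh)=\psi(g)\rho(h)$ for a unique $\rho(h)\in L$ independent of $g$. The map $\rho$ is a smooth homomorphism, and $[g,l]\mapsto\psi(g)l$ is an isomorphism $G\times_HL\to P$.
\end{proof}

\begin{remark}
The given connection need not be $G$-invariant. For example, the one-form dual to a Killing field on $G/K$ defines a connection on the trivial circle bundle that satisfies (A2). Assumption (A1) cannot be dropped: over $S^4$, every connection satisfies (A2).
\end{remark}

\subsection{Consequences for souls}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We saw in the introduction that homogeneous bundles are soul bundles. Conversely, let $E$ be a soul bundle. Since $\sigma$ is isometric and $H\subset K$, the space $\p$ is orthogonal to the Lie algebra of $H$. By O'Neill's formula, two commuting left-invariant fields $x,y\in\p$ project to planes of zero curvature in $X$. By Lemma \ref{lem:soul}, the normal connection on the orthonormal frame bundle of $E$ satisfies (A2). Now apply Theorem \ref{thm:rigidity}.
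\end{proof}

\begin{corollary}\label{cor:consequences}\leavevmode
\begin{enumerate}
\item If the soul of a complete manifold $N$ of non-negative curvature is a simply connected compact Lie group $G$ with a bi-invariant metric, then its normal bundle is trivial. In particular, $N$ is diffeomorphic to $G\times\R^k$.
\item If $G/H$ is admissible and $H$ is connected and semisimple, then it carries only finitely many soul bundles of each rank.
\item Let $G/H$ be admissible, and let $N\to G/H$ be a Riemannian submersion from a closed manifold of non-negative curvature, with totally geodesic fibre $F$. Then $N\cong G\times_HF$ as a fibre bundle, for an isometric action of $H$ on $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write $G=G_0\times SU(2)^m$, where all simple factors of $G_0$ have rank at least two. By Lemma \ref{lem:soul}, we may apply Lemma \ref{lem:product} to the frame bundle. Principal bundles with connected structure group over $SU(2)=S^3$ are trivial. On $G_0$ take a Chevalley involution, for which the factors of the symmetric space have the same ranks as the simple factors. Theorem \ref{thm:rigidity} with $H=\{e\}$ shows that $P_0$ is trivial too.

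(2) The group $H$ has finitely many representations in each dimension.

(3) By \cite{Hermann}, the submersion is associated with a principal $\operatorname{Isom}(F)$-bundle, and its horizontal distribution comes from a principal connection. By O'Neill's formula, the curvature of this connection vanishes on planes of zero curvature in the base. So Theorem \ref{thm:rigidity} applies.
\end{proof}

\section{Computation of the stable obstruction}\label{sec:computation}

A bundle whose class vanishes in $\Ob(X)$ is a stable soul bundle for every normal homogeneous space $X$. By Theorem \ref{thm:A}, the converse holds if $X$ is admissible. It holds trivially if $\Ob(X)=0$. In this section we deduce Theorem \ref{thm:B} and then determine $\Ob(X)$.

\begin{notation}
We write $\alpha$ and $\alpha_{Sp}$ for the complex and quaternionic versions of $\alpha_O$. We write $r\colon K^0\to KO^0$ and $q\colon K^0\to KSp^0$ for realification and quaternionification. For a group $M$ with involution $*$, put $h^+(M)=\ker(1-*)/\im(1+*)$.

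If $H$ is connected and of maximal rank, then $K^1(G/H)=0$ and $\alpha$ is onto \cite{Pittie}. In this case the images of $r$ and $q$ lie in those of $\alpha_O$ and $\alpha_{Sp}$. Moreover, Bousfield's lemma \cite[\S1.2]{Zibrowius} says that complexification induces an isomorphism
\begin{equation}\label{eq:bousfield}
W^0(X)\oplus W^2(X)=KO^0(X)/r\ \oplus\ KSp^0(X)/q\ \xrightarrow{\ \cong\ }\ h^+(K^0(X)).
\end{equation}
\end{notation}

\subsection{Symmetric spaces}

The real case of the next lemma is due to \cite{Rigas,Gonzalez}.

\begin{lemma}\label{lem:cross}
For a simply connected compact symmetric space of rank one, the maps $\alpha$, $\alpha_O$ and $\alpha_{Sp}$ are onto.
\end{lemma}

\begin{proof}
The reduced real, complex and quaternionic K-groups of $S^n$ are generated by bundles whose clutching function is Clifford multiplication on a graded Clifford module $M^0\oplus M^1$ over the respective scalars \cite[\S11]{ABS}. For quaternionic scalars, this is the real statement in dimension $n+4$. Such a bundle is isomorphic to $Spin(n+1)\times_{Spin(n)}M^0$.

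For the projective spaces, $H$ has maximal rank. The group $h^+(R(H))$ is spanned by irreducible representations of real or quaternionic type. So by \eqref{eq:bousfield} it suffices to show that $h^+(R(H))\to h^+(K^0(X))$ is onto. For $\mathbb HP^n$ and the Cayley plane this holds because $\alpha$ is onto and all representations of $H$ are self-dual. For $\C P^n$ we have $h^+(K^0(X))=\Z_2\cdot1$ by \cite[\S4.1]{Hemmert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for symmetric spaces]
Write $X=X_0\times X_1\times\dots\times X_m$, where $X_0$ has no factor of rank one and $X_1,\dots,X_m$ have rank one. It suffices to show that the class of a soul bundle $E$ lies in the image of $\alpha_O$. By Lemmas \ref{lem:soul} and \ref{lem:product},
\[
E\cong(P_0\times\dots\times P_m)\times_{L_0\times\dots\times L_m}V
\]
for a real representation $V$, and $P_0$ is homogeneous by Theorem \ref{thm:rigidity}. Together with Lemma \ref{lem:cross}, this shows that every real, complex or quaternionic vector bundle associated with one of the $P_i$ has its class in the image of $\alpha_O$, $\alpha$ or $\alpha_{Sp}$, respectively.

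We may assume that $V$ is irreducible. There are two possibilities.
\begin{itemize}
\item $V$ is the realification of a tensor product $U_0\otimes\dots\otimes U_m$ of complex representations of the $L_i$.
\item $V$ is the real form of such a product in which each $U_i$ carries a real or quaternionic structure, and the real structure is the tensor product of these.
\end{itemize}
External tensor products are multilinear on $K^0$ and on $KO^0\oplus KSp^0$, and they take homogeneous bundles to homogeneous bundles. So in both cases $[E]\in\im\alpha_O$.
\end{proof}

\subsection{Flag varieties}

\begin{proposition}\label{prop:admissible}
A flag variety of a simple group is admissible unless it is listed under \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{proposition}

\begin{proof}
As $G$ is simple, each of its involutions is isometric and defines an irreducible symmetric space. So we need only find a symmetric subgroup containing $H$ whose quotient has rank at least two. In the classical types we describe $H$, up to an automorphism of $G$, by its blocks in the matrix group. A real, complex or quaternionic Grassmannian of $p$-planes in $N$-space has rank $\min(p,N-p)$.

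\emph{Type $A$.} Here $H=S(U(n_1)\times\dots\times U(n_l))\subset SU(n)$. We need some of the $n_i$ to add up to a number $p$ with $2\leq p\leq n-2$. This is possible unless the partition is $(1,n-1)$, up to order, or $(1,1,1)$.

\emph{Type $B$.} Here $H=SO(2m+1)\times\prod U(n_i)$ lies in $SO(2n_1)\times SO(2n+1-2n_1)$. The rank is at least two unless $n_1=n$. For $n\leq2$ the excluded space is a projective space.

\emph{Type $C$.} Here $H=Sp(m)\times\prod U(n_i)$, with $n\geq2$. If $m=0$, then $H\subset U(n)$, and $Sp(n)/U(n)$ has rank $n$. If $m>0$, apply the argument for type $A$ to the partition $(m,n_1,\dots,n_l)$, using quaternionic Grassmannians. The partition $(n-1,1)$ gives $\C P^{2n-1}$, and the other exceptions are listed under (c).

\emph{Type $D$.} Here $H=SO(2m)\times\prod U(n_i)$, with $n\geq4$. If $n_1<n$, use $SO(2n_1)\times SO(2n-2n_1)$. Otherwise $X$ is symmetric of rank $\lfloor n/2\rfloor$.

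\emph{Exceptional types.} Choose a simple root $\beta$ that is not a root of $H$. Let $\sigma$ act on each root space by $-1$ raised to the coefficient of $\beta$, and trivially on the maximal torus. This inner involution fixes $H$. The only symmetric space of rank one under an exceptional group is $F_4/Spin(9)$, and $Spin(9)$ contains all long roots of $F_4$. Outside (b), we can choose $\beta$ long in type $F_4$ and so avoid this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for flag varieties]
Only the varieties under (a) and (b) remain. The Witt rings of those under (a) are exterior algebras on at most one generator, which has odd degree \cite[\S4.1]{Hemmert}. The Witt rings of those under (b) are exterior algebras on at most three generators, all of degree $3$ \cite{HZ}. In both cases $W^0(X)=\Z_2\cdot1$, so $\Ob(X)=0$.
\end{proof}

We now make the obstruction explicit. With $H$ written as in the proof of Proposition \ref{prop:admissible}, and $m=0$ in type $A$, put
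\[
b=\Bigl\lfloor\frac m2\Bigr\rfloor+\sum_i\Bigl\lfloor\frac{n_i}2\Bigr\rfloor,\qquad d=\frac{b!}{\lfloor m/2\rfloor!\,\prod_i\lfloor n_i/2\rfloor!}.
\]
Define integers $e$, $e_1$ and $e_3=e-e_1$ as follows.
\medskip
\begin{center}
\begin{tabular}{c|c|l}
$G$ & $e$ & $e_1$\\\hline
$SU(n)$ & $\lfloor n/2\rfloor-b$ & $1$ if $e>0$ and $n\equiv2\pmod4$, else $0$\\
$Spin(2n+1)$ & $\sum_i\lceil n_i/2\rceil$ & $1$ if some $n_i$ is odd and $n\equiv1,2\pmod4$, else $0$\\
$Sp(n)$ & $\lfloor n/2\rfloor-b+e_1$ & $\lceil(n-m)/2\rceil$
\end{tabular}
\end{center}
\medskip
For a full flag variety $G/T$ of any type, put $d=1$. Let $e_1$ be the number of quaternionic fundamental representations, and let $e_3$ be the number of real ones plus half the number of complex ones.

\begin{theorem}\label{thm:ranks}
In all these cases $\Ob(X)$ is a $\Z_2$-vector space of dimension
\[
d\cdot\Biggl(\ \sum_{i\equiv j\ (4)}\binom{e_1}{i}\binom{e_3}{j}-1\Biggr).
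\]
It is non-zero if and only if $\min(e_1,e_3)\geq1$ or $\max(e_1,e_3)\geq4$.
\end{theorem}

\begin{proof}
Since $\im r\subset\im\alpha_O$, we have $\Ob(X)=W^0(X)/A$, where $A$ is the image of $RO(H)$. By \cite[\S4]{Hemmert} and \cite[Theorem 3.3]{Zibrowius}, there is an isomorphism of $\Z/4$-graded rings $W^*(X)\cong A'\otimes\Lambda$ with the following properties:
\begin{itemize}
\item $\Lambda$ is an exterior algebra on $e_1$ generators of degree $1$ and $e_3$ generators of degree $3$.
\item $A'\subset W^0(X)$ has dimension $d$. It corresponds under \eqref{eq:bousfield} to the image of $h^+(R(H))$, and it is generated by classes of real representations.
\end{itemize}
The second property gives $A=A'$. So $\Ob(X)\cong A\otimes(\Lambda^0/\Z_2\cdot1)$. A product of $i$ generators of degree $1$ and $j$ generators of degree $3$ has degree $0$ if and only if $i\equiv j\pmod4$.
\end{proof}

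\begin{example}
For $X=Sp(2)/T$ we have $e_1=e_3=1$, so $\Ob(X)=\Z_2$. The non-zero class is the pullback $E$ of the octonionic Hopf bundle along a map $X\to S^8$ of degree one. To see this, note that $X$ is stably parallelisable, so that $\langle\operatorname{ch}(U),[X]\rangle$ is an integer for every complex bundle $U$. Hence $\langle\operatorname{ch}(F\otimes\C),[X]\rangle$ is even whenever $F$ is a sum of a trivial bundle and a realification, as all homogeneous bundles on $X$ are. For $F=E$ this number is $\pm1$.

So $E$ is not a stable soul bundle. No simply connected normal homogeneous space of smaller dimension carries such a bundle \cite[Theorem 1.7]{GZ}.
\end{example}

\subsection{Lagrangian Grassmannians}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X=Sp(n)/U(n)$. Here $d=1$, $e_1=\lceil n/2\rceil$ and $e_3=0$. By Theorem \ref{thm:ranks} and its proof,
\begin{equation}\label{eq:lagrangian}
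\im\alpha_O=\Z\cdot1+\im r,
\end{equation}
and this is a proper subgroup of $KO^0(X)$ exactly when $n\geq7$. Condition (2) says that $[E]$ lies in this subgroup. This proves the last assertion and shows that (2) implies (1).

Assume (1), and let $S$ be the soul. It is homotopy equivalent to $X$. So it is simply connected, and $H^2(S;\Z)$ has a single generator $\xi$, whose top power is non-zero and whose square is divisible by $2$. We claim that $S$ is isometric to $X$ up to scaling.

Suppose first that $S$ is K\"ahler. By Mok's theorem \cite{Mok}, a simply connected compact K\"ahler manifold of non-negative bisectional curvature is a Riemannian product of Hermitian symmetric spaces and of manifolds biholomorphic to projective spaces. The conditions on $\xi$ show that $S$ has only one factor and is not a projective space. So $S$ is homogeneous in either case.

Averaging over the identity component $G'$ of the isometry group gives an invariant closed two-form representing $\xi$. Its top power is invariant and non-zero, so the form is symplectic. The moment map then identifies $S$ with a coadjoint orbit, that is, with a flag variety of $G'$. Since $b_2(S)=1$, the group $G'$ is simple, and exactly one simple root $\beta$ is not a root of the isotropy group.

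By Chevalley's formula, the coefficients of $\xi^2$ in the Schubert basis are the integers $-\langle\beta,\gamma^\vee\rangle$, where $\gamma$ runs over the neighbours of $\beta$ in the Dynkin diagram. They are all even only if $\beta$ is the long simple root in type $C$. Comparing dimensions gives $S=Sp(n)/U(n)$. The isotropy representation is irreducible, so the metric is symmetric. This proves the claim.

By Theorem \ref{thm:A} and \eqref{eq:lagrangian}, the normal bundle $\nu$ of $S$ has its class in $\Z\cdot1+\im r$. The diffeomorphism of $E\times\R^k$ with the total space of $\nu$ gives a homotopy equivalence $\varphi\colon X\to S$ with
\[
TX\oplus E\oplus\R^k\cong\varphi^*(TS\oplus\nu).
\]
Both $TX$ and $TS$ are complex bundles. Hence $[E]\in\Z\cdot1+\im r$, which is (2).
\end{proof}

\section{Relations in the current algebra}\label{sec:relations}

It remains to prove Proposition \ref{prop:presentation}. We first identify the quadratic relations of $\n$, and then show that they generate all relations. For the symmetric spaces of group type, the first step goes back to Kostant \cite{Kostant}. The homology of $\n$ used in the second step is studied in \cite{CMP} in connection with abelian subspaces of $\p$. Throughout, every irreducible factor of $G/K$ has rank at least two.

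\subsection{Quadratic relations}

We use Simons's holonomy theorem \cite{Simons} in the following form. Let a compact connected group $K'\subset SO(V)$ act irreducibly on $V$ and not transitively on the unit sphere. Then every algebraic curvature tensor on $V$ with values in the Lie algebra of $K'$ is $K'$-invariant.

\begin{lemma}\label{lem:span}
The kernel of the bracket $\Lambda^2\p\to\fk$ is spanned by the elements $x\wedge y$ with $[x,y]=0$.
\end{lemma}

\begin{proof}
Vectors tangent to different factors commute, and $\fk$ splits according to the factors. So we may assume that $G/K$ is irreducible. Fix an $\Ad(G)$- and $\sigma$-invariant inner product. Let $B$ be a skew endomorphism of $\p$ with $\langle Bx,y\rangle=0$ whenever $[x,y]=0$. It suffices to show that $B=\ad z$ for some $z\in\fk$. For then $\langle Bx,y\rangle=\langle z,[x,y]\rangle$, and this form vanishes on the kernel of the bracket.

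The orthogonal complement of $[\fk,x]$ in $\p$ is the centraliser of $x$ in $\p$. So $Bx\in[\fk,x]$ for all $x$, and therefore $\exp(uB)$ preserves every $K$-invariant polynomial on $\p$.

Let $K'$ be the identity component of the group of all orthogonal maps preserving these polynomials. It contains $\Ad(K)$, since $K$ is connected. It has the same orbits as $K$, since invariant polynomials separate orbits. Thus $K'$ is irreducible, and it is not transitive on the sphere because the rank is at least two.

By Simons's theorem, $K'$ preserves the curvature tensor $(x,y,w)\mapsto-[[x,y],w]$. So $B$ is a derivation of the Lie triple system $\p$. It extends to a derivation of $\g=[\p,\p]\oplus\p$ that commutes with $\sigma$. As $\g$ is semisimple, this derivation is $\ad z$ with $z\in\fk$.
\end{proof}

\subsection{Absence of higher relations}

\begin{lemma}\label{lem:homology}
The Lie algebra homology $H_2(\n)$ is concentrated in $t$-degree two.
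\end{lemma}

\begin{proof}
The group $H_1(\n)$ is concentrated in degree one. So by the K\"unneth formula we may assume that $G/K$ is irreducible. We may also complexify.

By Kac's classification of automorphisms of finite order (\cite[Theorems 8.5 and 8.6]{Kac}, \cite[Chapter X, \S5]{Helgason}), $\n_\C$ is the part of positive degree in an affine Kac--Moody algebra. The grading gives degree $1$ to certain \emph{marked} simple roots and degree $0$ to the others. In terms of the labels of the nodes, the marked nodes are one of the following:
\begin{itemize}
\item the node $0$ of an untwisted diagram, if $G/K$ is a simple Lie group;
\item two nodes of label $1$, or one node of label $2$, in an untwisted diagram;
\item one node of label $1$ in a diagram of type $X_N^{(2)}$.
\end{itemize}
The unmarked nodes form the Dynkin diagram of $\fk$.

The theorem of Garland and Lepowsky \cite[Theorem 8.6]{GL} describes $H_j(\n_\C)$. It has one irreducible summand for each Weyl group element $w$ of length $j$ all of whose inversions have positive degree. The degree of this summand is the sum of the degrees of the inversions.

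For $w=s_is_j$, the inversions are $\alpha_i$ and $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$, where $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. If $w$ contributes, then $i$ is marked, and the summand has degree
\[
1+\deg\alpha_j-a_{ij}\ \geq\ 2.
\]
This exceeds two only if $a_{ij}\leq-2$, or if $i$ and $j$ are adjacent marked nodes.

We inspect the affine diagrams \cite[\S4.8]{Kac}. Adjacent marked nodes occur only in $A_l^{(1)}$. A node $i$ with $a_{ij}\leq-2$ for some $j$ has label $4$ in $F_4^{(1)}$, label $3$ in $G_2^{(1)}$ and $E_6^{(2)}$, and label $2$ in $A_N^{(2)}$ for $N\neq3$. So it cannot be marked in these diagrams. Writing $A_3^{(2)}$ as $D_3^{(2)}$, we are left with the following cases:
\medskip
\begin{center}
\begin{tabular}{c|c|c}
diagram & marked nodes & $G/K$\\\hline
$A_1^{(1)}$ & one node & $S^3$\\
$A_l^{(1)}$ & two adjacent nodes & $\C P^l$\\
$B_l^{(1)}$ & the short node & $S^{2l}$\\
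$C_l^{(1)}$ & node $1$ or node $l-1$ & $\mathbb HP^{l-1}$\\
$D_{l+1}^{(2)}$ & an end node & $S^{2l+1}$
\end{tabular}
\end{center}
\medskip
All of these have rank one, so none of them occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:presentation}]
Let $F$ be the free Lie algebra on the vector space $\p$, and let $I$ be the kernel of the graded surjection $F\to\n$ given by $x\mapsto tx$. Since $I\subset[F,F]$, Hopf's formula gives $H_2(\n)\cong I/[F,I]$. By Lemma \ref{lem:homology} and induction on the degree, the ideal $I$ is generated by its part of degree two. This part is the kernel of $\Lambda^2\p\to\fk$, which by Lemma \ref{lem:span} is spanned by the $x\wedge y$ with $[x,y]=0$. So the homomorphism $F\to\mathcal A$ extending $D$ vanishes on $I$ and descends to $\n$. It is unique because $t\p$ generates $\n$.
\end{proof}

\end{document}
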